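# Error bounds for Cauchy-characteristic extraction of strain, news and BMS flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an error bound for Cauchy-characteristic extraction in nonlinear general relativity, valid from the worldtube to null infinity. The errors in the strain, the news and the flux of every Bondi-Metzner-Sachs generator are bounded linearly by the errors in the data and the residuals of the computation. The exact and computed fields are assumed to have bounded derivatives. They need not be small, and the worldtube data need not satisfy the constraints. Earlier energy estimates for these equations stop at a finite radius, short of where the radiation is defined. The new step is a radial potential for the error in the shear, which obeys a wave equation regular at null infinity. For perturbations of Schwarzschild with extraction radius $R>6M$, the constant in the bound on the news is independent of the length of the run.

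## 1. Introduction

The interpretation of gravitational wave observations relies on waveforms from numerical relativity, and on the energy, momentum and angular momentum which the waves carry. These quantities are defined at future null infinity $\mathscr I^+$ [1]. Cauchy-characteristic extraction (CCE) computes them by taking data from a Cauchy simulation on a timelike worldtube and integrating the Bondi-Sachs equations outward along null cones [2, 3].

Handmer, Szilágyi and Winicour [4] extended CCE to the strain and to the fluxes of all the Bondi-Metzner-Sachs (BMS) symmetries. Later work supplied all the asymptotic Weyl scalars [5] and removed the transients caused by poor data on the first cone [6]. The evidence for the accuracy of these outputs comes from numerical tests.

There are two reasons to want a proof. First, worldtube data taken from a simulation violate the constraints. The characteristic code therefore does not solve the full Einstein equations, and stability theorems for vacuum spacetimes, such as [7], do not apply to it. Second, the usual first order forms of the equations it does solve are only weakly hyperbolic, which can spoil convergence [8].

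Several estimates are known. Kreiss and Winicour [9] proved well-posedness for a quasilinear scalar model. Frittelli [10] treated part of the Bondi-Sachs system linearized about Minkowski space, and Gundlach [11] the whole system linearized about Schwarzschild. The strongest result is due to Santos [12]. He obtained a symmetric hyperbolic reduction, a linear energy estimate on any smooth background, and local nonlinear existence near the sphere where the first cone meets the worldtube. The estimates of [10–12] concern a finite range of radii and give no bound on the news or the fluxes.

Here we prove a nonlinear estimate which reaches $\mathscr I^+$, and we carry it through the construction of the inertial frame to the strain, news and fluxes computed in [4]. It compares an exact solution with an approximate one, which may be the output of a code. It assumes bounds on both and is not an existence theorem. The results are collected in Sec. 6.

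The proof uses a potential which reduces on Schwarzschild to a Regge-Wheeler variable [13]. A scalar potential for the linearized axisymmetric equations appeared in [14]. Our exponential weights are in the spirit of [9], and the subtractions in (4.3) and (4.4) are counterparts of combinations used in [10–12]. What is new is the closure of the nonlinear estimate at $\mathscr I^+$, where the radial equations are singular.

## 2. The main equations at $\mathscr I^+$

Let the worldtube $\Gamma$ have areal radius $R(u,x^A)$ and set $\ell=R/r$. Then $\Gamma$ is at $\ell=1$ and $\mathscr I^+$ is at $\ell=0$. After absorbing $R$ into the metric variables, the Bondi-Sachs metric is

$$
\ell^2ds^2=2e^{2\beta}du\,(d\ell-\ell v\,du)+h_{AB}(dx^A-U^Adu)(dx^B-U^Bdu),\qquad \partial_\ell\det h=0. \tag{2.1}
$$

For $R=1$, $v=\ell^2V/2$ in the usual notation. The worldtube is timelike when $v>0$ on it. We work on $0\le u\le T$.

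Indices are raised with $h_{AB}$, whose connection, Laplacian and curvature scalar are $D_A$, $\Delta$ and $\mathcal R$. Angle brackets denote the symmetric trace-free part. The connection of the unit sphere metric $q_{AB}$ is $\nabla$, and $\nabla^{\le k}w$ stands for $w$ and its angular derivatives up to order $k$. We set

$$
c_{AB}=h_{AB,\ell},\qquad \Xi=\partial_u+\mathcal L_U+\ell v\,\partial_\ell ,
$$

so that $c_{AB}$ is trace-free and $\Xi$ differentiates along the ingoing null normal.

CCE solves the main equations $R_{\ell\ell}=R_{\ell A}=R_{AB}=0$. With auxiliary fields $\psi_A$, $m$ and a trace-free $n_{AB}$, they read

$$\beta_{,\ell}=-\tfrac1{16}\ell\,c^{AB}c_{AB},\tag{2.2}$$

$$(1-\ell\partial_\ell)\psi_A=D^Bc_{AB}-4D_A\beta_{,\ell},\tag{2.3}$$

$$h_{AB}U^B_{,\ell}=e^{2\beta}(2D_A\beta-\ell\psi_A),\tag{2.4}$$

$$(1-\ell\partial_\ell)m=e^{2\beta}\big(-\mathcal R+\ell D^A\psi_A+\tfrac12\ell^2\psi^A\psi_A\big),\tag{2.5}$$

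$$n_{AB,\ell}=\tfrac12(c\cdot n)h_{AB}-\tfrac14mc_{AB}-e^{2\beta}\big(D_{\langle A}\psi_{B\rangle}+\tfrac12\ell\psi_{\langle A}\psi_{B\rangle}\big),\tag{2.6}$$

$$\Xi h_{AB}-2vh_{AB}=\ell\big(n_{AB}+\tfrac12mh_{AB}\big).\tag{2.7}$$

Equations (2.4) and (2.7) define the auxiliary fields. The others are the null structure equations of [15], with the curvature eliminated by the Gauss and Codazzi relations. The dictionary, for $e_4=-\mathrm{grad}\,u$ and $e_3=2\Xi$, is

$$
\mathrm{tr}\chi=2\ell e^{-2\beta},\quad \hat\chi=-\tfrac12e^{-2\beta}c,\quad \underline\eta=\tfrac12\ell\psi,\quad \mathrm{tr}\underline\chi=\ell m,\quad \hat{\underline\chi}=n/\ell .
$$

They do not depend on the normalization of $\det h$. When $\det h=\det q$, eliminating $\psi,m,n$ gives the familiar hierarchy [16]. The data are $h,\beta,U,v,\psi$ on $\Gamma$ and $c$ on the cone $u=0$. We never use the remaining Einstein equations.

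We need two consequences, written with $\eta_A=4D_A\beta-\ell\psi_A$. The area element is independent of $\ell$, so the trace of (2.7) gives $(\ell m)_{,\ell}=2D_AU^A_{,\ell}-4v_{,\ell}$. Inserting (2.4) and (2.5) yields

$$
4v_{,\ell}=-2m+e^{2\beta}\big(D^A\eta_A+\tfrac12\eta^A\eta_A-\mathcal R\big). \tag{2.8}
$$

The $\ell$-derivative of (2.7), with the same trace relation, (2.4) and (2.6), yields

$$
\Xi c_{AB}+e^{2\beta}\big(D_{\langle A}\eta_{B\rangle}+\tfrac12\eta_{\langle A}\eta_{B\rangle}\big)
=n_{AB}+\big(v-\ell v_{,\ell}+\tfrac14\ell m\big)c_{AB}+\tfrac12\ell(c\cdot n)h_{AB}. \tag{2.9}
$$

We call a set of fields *admissible with bound $K$* if:

- They are smooth for $\ell>0$, with $\partial_\ell\det h=0$ and $h^{AB}n_{AB}=0$.
- $h\ge q/K$ everywhere and $v\ge1/K$ on $\Gamma$.
- The fields $h,c,\beta,U,v,n$, their first $\ell$-derivatives, and $\psi,m$ are bounded by $K$. The same holds after applying up to six of the operators $\partial_u,\nabla,\ell\partial_\ell$.

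This permits $\ell^3\log\ell$ terms in $h$ and $U$, so $\mathscr I^+$ need not be smooth.

From now on, unprimed fields are an admissible exact solution. Primed fields are admissible and satisfy (2.2)–(2.7) up to residuals $e_1,\dots,e_6$. We write $\delta w=w'-w$ and measure the input error by

$$
\begin{aligned}
d={}&\|\delta c\|_{H^1(u=0)}+\|\nabla^{\le2}(\delta h,\delta\beta)\|_{L^2(\Gamma)}+\|\nabla^{\le1}(\delta U,\delta\psi)\|_{L^2(\Gamma)}\\
&+\|(\delta h_{,u},\delta v)\|_{L^2(\Gamma)}+\sum_i\|e_i\|_{L^2([0,T];H^2)} .
\end{aligned}\tag{2.10}
$$

Sobolev norms on a cone refer to $[0,1]\times S^2$ with the metric $d\ell^2+q$. Operators such as $D$, $\Delta$ and $\Xi$ acting on differences are those of the unprimed solution.

## 3. Construction of the error potential

### 3.1 The energy estimate

Let $Iw=\int_\ell^1w\,d\ell'$. We define the potential $\Phi_{AB}$ by

$$
(1-\ell\partial_\ell)\Phi=\delta c,\qquad \Phi|_\Gamma=0. \tag{3.1}
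$$

Then

$$
\Phi=\ell I(\delta c/\ell^2),\qquad \Phi_{,\ell}=-\delta c|_\Gamma+I(\delta c_{,\ell}/\ell),\qquad \delta h=\delta h|_\Gamma-\ell\Phi-2I\Phi. \tag{3.2}
$$

We also define

$$
y=2\partial_\ell\Xi\Phi+e^{2\beta}\Delta\Phi . \tag{3.3}
$$

Up to a factor and lower order terms, this is the wave operator of the conformal metric applied to $\Phi$. By (3.2), $\Phi_{,\ell}$ and $y$ grow at most logarithmically at $\mathscr I^+$. Moreover $\Phi$ tends there to $\delta c$, together with its tangential derivatives. All the norms below are therefore finite.

Set $\kappa=K+1$ and $t=\kappa u-\ell$, so that $\Xi t\ge1$. For $\lambda\ge1$, let $\|w\|$, $|w|_\Gamma$ and $|w|_{\mathscr I}$ be the $L^2$ norms of $e^{-\lambda t}w$ over the domain, $\Gamma$ and $\mathscr I^+$. In Secs. 3 and 4, constants $C$ depend only on $K$, and not on $\lambda$ or $T$. Since the weight increases with $\ell$, the Young, Cauchy-Schwarz and Hardy inequalities give

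$$
\|Iw\|\le\lambda^{-1}\|w\|,\qquad |Iw|_{\mathscr I}\le\|w\|,\qquad \|I(w/\ell)\|,\ \|\ell I(w/\ell^2)\|\le2\|w\|. \tag{3.4}
$$

Embed $S^2$ in $\mathbb R^3$ and let $\phi$ be a Cartesian component of $\Phi$, with $y_\phi$ the same component of $y$. Writing $\partial\Phi$ for all first derivatives, we have

$$
(\kappa\phi_{,\ell}-\Xi\phi)\,y_\phi=\Xi E_1-\partial_\ell E_2+\text{angular divergence}+O(|\partial\Phi|^2+|\Phi|^2),
$$

where

$$
E_1=\kappa\phi_{,\ell}^2+\tfrac12e^{2\beta}|D\phi|^2,\qquad E_2=(\Xi\phi)^2+\tfrac12\kappa e^{2\beta}|D\phi|^2 .
$$

Multiply by $e^{-2\lambda t}$, integrate, and sum over components. The contributions are as follows.

- The weight produces the volume term $2\lambda[(\Xi t)E_1+E_2]\ge\lambda|\partial\phi|^2/C$.
- On $\Gamma$, where $\phi=0$, we get $vE_1-E_2=v(\kappa-v)\phi_{,\ell}^2\ge\phi_{,\ell}^2/K$.
- On $\mathscr I^+$ we get $E_2$, because $\ell E_1\to0$.
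- The term at $u=T$ is nonnegative.
- The term at $u=0$ is bounded by $Ce^{2\lambda}d^2$, by (3.2) and Hardy's inequality.

Undifferentiated terms are controlled through $\Phi=-I\Phi_{,\ell}$. Define

$$
\mathcal E=\|\Phi\|+\|\partial\Phi\|+|\Phi_{,\ell}|_\Gamma+|\Xi\Phi|_{\mathscr I}+|\nabla^{\le1}\Phi|_{\mathscr I}+\lambda^{-1/2}\|y\|+e^\lambda d .
$$

For $\lambda$ large enough, depending only on $K$, we have shown

$$
\mathcal E\le C\big(\lambda^{-1/2}\|y\|+e^\lambda d\big). \tag{3.5}
$$

It remains to prove $\|y\|\le C\mathcal E$.

### 3.2 Classes of error terms

We sort the terms which arise into five classes:

- $w\in\mathsf L$ if $\|w\|\le C\mathcal E$.
- $w\in\mathsf B$ if $w\in\mathsf L$ and $|w|_\Gamma\le C\mathcal E$.
- $w\in\mathsf P$ if $Iw\in\mathsf L$.
- $\mathsf S=\mathsf L+\ell\,\mathsf P$.
- $w\in\mathsf D$ if $|w|_\Gamma\le C\mathcal E$ and $w_{,\ell}\in\mathsf S$.

The letter $a$ denotes any tensor coefficient built from the primed and unprimed fields for which $a$ and $a_{,\ell}$ are bounded, together with the angular derivatives we take of them. Four rules suffice.

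**(i) Products.** The classes $\mathsf L$ and $\mathsf B$ are preserved by any bounded coefficient. All five are preserved by $a$, because

$$
I(aw)=a\,Iw+I(a_{,\ell}\,Iw). \tag{3.6}
$$

The same identity shows that $\mathsf P$ is preserved by a family of operators on $L^2(S^2)$ which is bounded together with its $\ell$-derivative.

**(ii) Inclusions.** From $Iw_{,\ell}=w|_\Gamma-w$ and $(\ell w)_{,\ell}=w+\ell w_{,\ell}$,

$$
\mathsf D\subset\mathsf B\subset\mathsf L\subset\mathsf S\subset\mathsf P,\qquad \partial_\ell\mathsf B\subset\mathsf P,\qquad \ell\,\mathsf B\subset\mathsf D .
$$

**(iii) Singular radial equations.** Suppose $|w|_\Gamma\le C\mathcal E$. If either $\ell w_{,\ell}$ or $(1-\ell\partial_\ell)w$ lies in $\mathsf S$, then $w\in\mathsf B$.

To see this, write the source as $f+\ell k$ with $f\in\mathsf L$ and $k\in\mathsf P$. In the first case,
$$w=w|_\Gamma-I(f/\ell)-Ik.$$
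In the second case, using (3.6) with $1/\ell$ in place of $a$,
$$w=\ell w|_\Gamma+\ell I(f/\ell^2)+Ik-\ell I(Ik/\ell^2).$$
Both are bounded by (3.4).

**(iv) The potential.** We have $\Phi,\partial\Phi\in\mathsf B$ and $\nabla^{\le2}\Phi\in\mathsf P$.

The first statement follows from the definition of $\mathcal E$, since tangential derivatives of $\Phi$ vanish on $\Gamma$. For the second, let $Z=\nabla^2(\Delta-1)^{-1}$. By the elliptic $H^2$ estimate on the sphere, $Z$ and $Z_{,\ell}=-Z\Delta_{,\ell}(\Delta-1)^{-1}$ are bounded on $L^2(S^2)$. From (3.3),

$$
\nabla^2\Phi=Z\big[e^{-2\beta}(y-2\partial_\ell\Xi\Phi)-\Phi\big]. \tag{3.7}
$$

Here $y\in\mathsf P$ by (3.4), and $\partial_\ell\Xi\Phi\in\mathsf P$ by (ii). Rule (i) completes the argument.

The residuals and their first $\ell$- and angular derivatives lie in $\mathsf D$, by the trace theorem. Their second derivatives lie in $\mathsf L$. For the primed fields, (2.8) and (2.9) acquire only terms linear in $e_i$, $\nabla e_3$ and $e_{6,\ell}$. No residual is differentiated more than twice below, so they all fall into the stated classes and we omit them from the formulas.

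## 4. The error hierarchy

We subtract the two copies of each equation, keeping unprimed coefficients on the highest derivatives of the differences. The boundary values needed for membership of $\mathsf B$ or $\mathsf D$ are supplied by (2.10). The exceptions are $\delta c|_\Gamma=-\Phi_{,\ell}$ and the values of $\delta m$ and $\delta n$, which follow from (2.7) on $\Gamma$.

**The angular metric.** From (3.1) and (3.2),

$$
\delta c,\ \nabla^{\le1}\delta h\in\mathsf D,\qquad \nabla^{\le2}(\delta h+\ell\Phi)\in\mathsf B,\qquad \nabla^{\le2}\delta h\in\mathsf S. \tag{4.1}
$$

Since $c$ and $c'$ are trace-free in their own metrics, $h^{AB}\delta c_{AB}=a\,\delta h$. Hence
$$(1-\ell\partial_\ell)\Phi^A{}_A=a\,\delta h+\ell a\Phi,$$
and (iii) gives $\nabla^{\le2}\Phi^A{}_A\in\mathsf B$. In two dimensions, $2D_{\langle A}D^CT_{B\rangle C}=(\Delta-\mathcal R)T_{AB}$ for symmetric trace-free $T$. It follows that

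$$
2D_{\langle A}D^C\Phi_{B\rangle C}-\Delta\Phi_{AB}\in\mathsf B. \tag{4.2}
$$

**The field $\beta$.** Let $b^{AB}=\frac1{16}h^{AC}h^{BD}(c+c')_{CD}$. Equation (2.2) gives $\delta\beta_{,\ell}=-\ell\,b\cdot\delta c+\ell a\,\delta h$. Substituting (3.1),

$$
\delta\beta=\ell^2\,b\cdot\Phi+\beta_1,\qquad \beta_{1,\ell}=\ell(a\Phi+a\,\delta h). \tag{4.3}
$$

Thus $\nabla^{\le2}\beta_1\in\mathsf D$. Consequently $\nabla^{\le1}\delta\beta\in\mathsf D$ and $\nabla^2\delta\beta\in\mathsf S$.

**The field $\psi$.** Equation (4.3) can be rewritten as
$$\delta\beta_{,\ell}=-(1-\ell\partial_\ell)(\ell\,b\cdot\Phi)+\ell(a\Phi+a\,\delta h).$$
Also $D^B\delta c_{AB}=(1-\ell\partial_\ell)D^B\Phi_{AB}+\ell a\nabla^{\le1}\Phi$. Equation (2.3) therefore gives

$$
\delta\psi_A=D^B\Phi_{AB}+4\ell D_A(b\cdot\Phi)+\psi_{1A},\qquad
(1-\ell\partial_\ell)\psi_1=\ell a\nabla^{\le1}\Phi+a\nabla^{\le1}\delta h. \tag{4.4}
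$$

The source and its angular gradient lie in $\mathsf S$. So $\nabla^{\le1}\psi_1\in\mathsf B$ by (iii), and $\delta\psi\in\mathsf B$.

The terms containing $b$ cancel in $\delta\eta=4D\delta\beta-\ell\,\delta\psi$, leaving

$$
\delta\eta_A=-\ell D^B\Phi_{AB}+\eta_{1A},\qquad \eta_1=4D\beta_1-\ell\psi_1,\qquad \nabla^{\le1}\eta_1\in\mathsf D. \tag{4.5}
$$

In particular $\delta\eta\in\mathsf D$ and $\nabla\delta\eta\in\mathsf S$.

**The fields $U$ and $m$.** The right side of (2.4) is $e^{2\beta}(\eta-2D\beta)$. Hence $\delta U_{,\ell}\in\mathsf L$ and $\nabla\delta U_{,\ell}\in\mathsf S$, so that $\nabla^{\le1}\delta U\in\mathsf D$.

Equation (2.5) gives
$$(1-\ell\partial_\ell)\delta m=a\nabla^2\delta h+\ell a\nabla\delta\psi+\mathsf L\subset\mathsf S,$$
so $\delta m\in\mathsf B$ by (iii).

**The field $v$.** We have
$$\delta\mathcal R=D^AD^B\delta h_{AB}-\Delta(h^{AB}\delta h_{AB})+a\nabla^{\le1}\delta h.$$
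By (4.1) and the bound on the trace of $\Phi$, this equals $-\ell D^AD^B\Phi_{AB}$ modulo $\mathsf B$. By (4.5), so does $D^A\delta\eta_A$. These terms cancel in the difference of (2.8), and all the others lie in $\mathsf B$. Hence $\delta v_{,\ell}\in\mathsf B$ and $\delta v\in\mathsf D$.

**The field $n$.** Equation (2.6) gives
$$\delta n_{AB,\ell}=\tfrac12(c\cdot\delta n)h_{AB}-e^{2\beta}D_{\langle A}\delta\psi_{B\rangle}+\mathsf L.$$
By (4.4), $D\delta\psi\in\mathsf P$. Integrating from $\Gamma$, we obtain $\|\delta n\|\le C\mathcal E+C\lambda^{-1}\|\delta n\|$. So $\delta n\in\mathsf B$ for large $\lambda$. Equations (4.2) and (4.4) then give

$$
\delta n_{,\ell}+\tfrac12e^{2\beta}\Delta\Phi\in\mathsf S. \tag{4.6}
$$

**The wave equation.** In the difference of (2.9) we retain $\Xi\delta c$, $e^{2\beta}D_{\langle A}\delta\eta_{B\rangle}$ and $\delta n$. Every other term has one of two forms:

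- A coefficient $a$ times one of $\nabla^{\le1}\delta U$, $\nabla^{\le1}\delta h$, $\delta\beta$, $\delta\eta$, $\delta v$, $\delta c$. These lie in $\mathsf D$.
- The factor $\ell$ times a bounded coefficient times one of $\delta v$, $\delta v_{,\ell}$, $\delta m$, $\delta n$, $\delta c$, $\delta h$. These lie in $\ell\mathsf B\subset\mathsf D$.

Furthermore,
$$\Xi\delta c=\Xi\Phi-\ell\partial_\ell\Xi\Phi+\ell\big(\mathcal L_{U_{,\ell}}\Phi+\ell v_{,\ell}\Phi_{,\ell}\big),$$
and the last term lies in $\ell\mathsf B$. By (4.2) and (4.5), $D_{\langle A}\delta\eta_{B\rangle}=-\frac12\ell\Delta\Phi_{AB}$ modulo $\mathsf D$. We arrive at

$$
\Xi\Phi-\delta n-\tfrac12\ell y\in\mathsf D. \tag{4.7}
$$

On $\Gamma$ this gives $|y|_\Gamma\le C\mathcal E$. Now differentiate (4.7) in $\ell$ and use (4.6):

$$
\partial_\ell\Xi\Phi+\tfrac12e^{2\beta}\Delta\Phi-\tfrac12y-\tfrac12\ell y_{,\ell}\in\mathsf S .
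$$

The first three terms cancel by the definition of $y$. Thus $\ell y_{,\ell}\in\mathsf S$, and rule (iii) gives $\|y\|\le C\mathcal E$. Fixing $\lambda=\lambda(K)$ large in (3.5), we conclude that

$$
\mathcal E\le Cd. \tag{4.8}
$$

**Values at $\mathscr I^+$.** The norm $\mathcal E$ already controls $\delta c$ in $H^1(\mathscr I^+)$. The $\ell$-derivatives of $\delta\beta,\delta U,\delta v$ lie in $\mathsf L$, so (3.4) controls their values on $\mathscr I^+$.

For $\delta n$ and $\nabla^{\le2}\delta h$ we also need integrals $\int_0^1a\nabla^2\Phi\,d\ell$. Insert (3.7) and integrate the $\partial_\ell\Xi\Phi$ term by parts. The result is bounded by $\|y\|$, $\|\Phi\|$, $\|\Xi\Phi\|$, $|\Xi\Phi|_\Gamma$ and $|\Xi\Phi|_{\mathscr I}$, each of which is at most $C\mathcal E$. Removing the weight,

$$
\|\delta c\|_{H^1(\mathscr I^+)}+\|(\nabla^{\le2}\delta h,\delta\beta,\delta U,\delta v,\delta n)\|_{L^2(\mathscr I^+)}\le Ce^{CT}d. \tag{4.9}
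$$

## 5. The BMS fluxes

All fields in this section are evaluated on $\mathscr I^+$, and $C_T$ depends only on $K$ and $T$. There (2.7) reduces to $\Xi h=2vh$, which says that the generators are shear-free. This is needed to define an inertial frame, so we assume $e_6=0$ on $\mathscr I^+$.

### 5.1 Strain and news

On the initial cut, choose a conformal map $\tilde x$ onto the unit sphere in $\mathbb R^3$, with $\tilde x^*q=\omega^2h$, and set $\tilde u=0$. As in [3, 4], the inertial frame is propagated by

$$
\Xi\tilde x=0,\qquad \Xi\log\omega=-v,\qquad \Xi\tilde u=\omega e^{2\beta}. \tag{5.1}
$$

The relation $\tilde x^*q=\omega^2h$ then holds on every cut. The news tensor of [3] is

$$
\begin{aligned}
N_{AB}&=e^{-2\beta}\Big\{\Xi c_{AB}-vc_{AB}+2\omega D_{\langle A}\big[\omega^{-2}D_{B\rangle}(\omega e^{2\beta})\big]\Big\}\\
&=e^{-2\beta}n_{AB}-2\omega D_{\langle A}D_{B\rangle}\omega^{-1}.
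\end{aligned}\tag{5.2}
$$

The first expression is unchanged by the rescaling of $\ell$ made in Sec. 2. The second follows from (2.9) at $\ell=0$, and we use it to define the primed news. The strain $\sigma_{AB}$ equals $\omega c_{AB}$ on the initial cut and obeys $\partial_{\tilde u}\sigma=N$.

We assume that both initial choices of $\tilde x$ and $\log\omega$ are bounded by $K$ in $C^6$. Their mismatch is included in

$$
d_*=d+\|\delta\log\omega\|_{L^2(u=0)}+\|\delta\tilde x\|_{H^1(u=0)} .
$$

The added terms vanish if the initial frames agree. By (5.1), the map $(u,x^A)\mapsto(\tilde u,\tilde x)$ is a diffeomorphism onto a region $\Omega=\{0\le\tilde u\le\tau(\tilde x)\}$. This map, its inverse and the news are bounded in $C^2$ by $C_T$.

Subtracting the two copies of (5.1) gives

$$
\Xi\delta\tilde x=-\delta U\cdot\nabla\tilde x',\qquad
\Xi\delta\log\omega=-\delta v-\delta U\cdot\nabla\log\omega',\qquad
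\Xi\delta\tilde u=\delta(\omega e^{2\beta})-\delta U\cdot\nabla\tilde u'.
$$

By (4.9) and Gronwall's inequality, these three differences are bounded by $C_Td_*$ in $L^2$ on each cut.

The news involves two derivatives of $\omega$. We recover them from the equations

$$
\Delta\log\omega=\tfrac12\mathcal R-\omega^2,\qquad \Delta\tilde x=-2\omega^2\tilde x,
$$

which follow from $\tilde x^*q=\omega^2h$. Their differences involve at most two derivatives of $\delta h$. The elliptic estimate and (4.9) therefore bound $\nabla^{\le2}(\delta\log\omega,\delta\tilde x)$ by $C_Td_*$ in $L^2(\mathscr I^+)$. By (5.2), the same bound holds for the error in the inertial Cartesian components $\omega^{-4}N^{AB}\tilde x^i_{,A}\tilde x^j_{,B}$, compared at equal $(u,x^A)$.

From here on, $\delta$ compares fields at equal *inertial* coordinates. Since $N'$ is Lipschitz, the change of comparison point adds at most $C_T(|\delta\tilde u|+|\delta\tilde x|)$ pointwise. The same argument applies to $\tau$ on the final cut. It also applies to $\sigma$ on the initial cut, where the trace theorem bounds $\delta h$ and $\delta c$ in $L^2$ by $C_Td$. Integrating $\delta N$ in $\tilde u$, we obtain

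$$
\|\delta N\|_{L^2(\Omega\cap\Omega')}+\Big\|\sup_{\tilde u}|\delta\sigma|\Big\|_{L^2(S^2)}+\|\delta\tau\|_{L^2(S^2)}\le C_Td_*, \tag{5.3}
$$

where the supremum is taken within $\Omega\cap\Omega'$.

### 5.2 Flux

A BMS generator $\xi$ consists of a supertranslation $\alpha(\tilde x)$ and a conformal Killing vector $f^A$. Set $\|\xi\|=\|\alpha\|_{H^2}+\|f\|_{C^1}$. Its action on the strain is

$$
X_{AB}=\big(\alpha+\tfrac12\tilde u\,\nabla_Cf^C\big)N_{AB}+\mathcal L_f\sigma_{AB}-\tfrac12\sigma_{AB}\nabla_Cf^C-2\nabla_{\langle A}\nabla_{B\rangle}\alpha .
$$

The Hamiltonian flux through $\Omega$ is $F^H_\xi$ below [17]. The linkage flux is obtained in [4] by integrating its rate of change, a constant multiple of $\partial_{\tilde u}N\cdot X$. Starting from zero initial flux, its integral over $\Omega$ is $F^L_\xi$, up to normalization:

$$
F^H_\xi=\frac1{32\pi}\int_\Omega N\cdot X,\qquad F^L_\xi=\frac1{32\pi}\int_\Omega(\tau-\tilde u)\,\partial_{\tilde u}N\cdot X. \tag{5.4}
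$$

The parts of $\Omega$ and $\Omega'$ outside their intersection contribute at most $C_T\|\xi\|\,\|\delta\tau\|_{L^2}$.

On the intersection, the error in the first integrand is $\delta N\cdot X'+N\cdot\delta X$. The Cauchy-Schwarz inequality and (5.3) bound every term except $N\cdot f^C\nabla_C\delta\sigma$. We integrate this term by parts on the sphere. The derivative then falls on $Nf^C$, or on the Lipschitz upper limit $\min(\tau,\tau')$. Both contributions are bounded by (5.3), so

$$
|\delta F^H_\xi|\le C_T\|\xi\|\,d_*. \tag{5.5}
$$

For $F^L_\xi$, the terms containing $\delta\tau$ or $\delta X$ are treated in the same way. The remaining term is $(\tau-\tilde u)\,\partial_{\tilde u}\delta N\cdot X'$, which we integrate by parts in $\tilde u$. At the upper limit, $|\tau-\tilde u|\le|\delta\tau|$. The lower limit leaves the error in the initial news, so

$$
|\delta F^L_\xi|\le C_T\|\xi\|\big(d_*+\|\delta N\|_{L^2(\tilde u=0)}\big). \tag{5.6}
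$$

## 6. Results

### 6.1 Strain, news and flux

Sections 3–5 prove the following.

**Theorem 1.** *Let an exact and an approximate solution of the nonlinear main equations be admissible with bound $K$ for $0\le u\le T$. Then their difference at $\mathscr I^+$ satisfies (4.9), with $C$ depending only on $K$. An admissible exact solution is uniquely determined by its data.*

*Suppose also that $e_6=0$ on $\mathscr I^+$ and that the initial frames are bounded as in Sec. 5.1. Then the inertial strain and news satisfy (5.3). For every BMS generator, the Hamiltonian and linkage fluxes satisfy (5.5) and (5.6).*

Uniqueness follows because $d=0$ gives $\mathcal E=0$, and every difference lies in $\mathsf L$.

The theorem turns consistency into convergence. If a sequence of computations satisfies its hypotheses with a fixed $K$, then the strain, news and Hamiltonian fluxes converge at least as fast as $d_*$ tends to zero. The estimate is uniform over all supertranslations of unit $H^2$ norm.

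The linkage bound (5.6) needs one more input, the news on the first cut. This is consistent with the sensitivity of the time-integrated fluxes to initial noise reported in [4]. The Hamiltonian fluxes do not need it.

### 6.2 Optimality in angular derivatives

The two angular derivatives of $\delta h|_\Gamma$ in (2.10) cannot be reduced. For any smooth $\chi(x^A)$, the fields

$$
h=e^{2\chi}q,\qquad \beta=U=\psi=n=0,\qquad m=-\mathcal R+(\mathcal R-2)\ell,\qquad v=-\tfrac14\ell m
$$

solve (2.2)–(2.7) exactly. They have $c=0$ and $v|_\Gamma=\frac12$, so their data differ from those of Minkowski space only in $h|_\Gamma$. With $\omega=e^{-\chi}$, (5.2) gives

$$
N_{AB}=-2\nabla_{\langle A}\nabla_{B\rangle}\chi+2\nabla_{\langle A}\chi\nabla_{B\rangle}\chi .
$$

Take $\chi=\epsilon Y_j$, a spherical harmonic of degree $j$, with $\epsilon$ small enough to keep $K$ fixed. The news has size $\epsilon j^2$, whereas the angular $H^s$ norm of $\delta h$ has size $\epsilon j^s$. Thus (5.3) fails if $H^2$ is replaced by $H^s$ with $s<2$.

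### 6.3 Long runs

The constants in Theorem 1 grow with $T$. For perturbations of Schwarzschild, this growth can be removed from the bound on the news.

Take $R=1$, $0\le M<1/6$ and $z=1-2M\ell$. The background has $h=q$, $v=\ell z/2$ and $m=-2z$, with the other fields zero. Let $\delta$ now denote an admissible solution of the linearized equations. Then $\delta\beta$ is independent of $\ell$, $\Phi$ is trace-free, and $\delta\psi_A=\nabla^B\Phi_{AB}+\ell\,\delta\psi_A|_\Gamma$.

The worldtube data enter through

$$
s=(\delta h_{,u}+\mathcal L_{\delta U}q)_{\langle AB\rangle}\big|_\Gamma,\qquad
\gamma=\nabla_{\langle A}\delta\psi_{B\rangle}\big|_\Gamma,\qquad
\zeta=4\nabla_{\langle A}\nabla_{B\rangle}\delta\beta .
$$

Project on a real tensor harmonic of degree $j\ge2$ and either parity. Set $\Lambda=j(j+1)$ and $w=z\,\delta c$. Equations (2.6) and (2.9) become

$$
\delta n_{,\ell}=\tfrac12w+\tfrac12(\Lambda-2)\Phi-\ell\gamma,\qquad
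\delta n=\Phi_{,u}+\zeta-\tfrac12\ell(W+w), \tag{6.1}
$$

where

$$
\begin{aligned}
W&=2\Phi_{,u\ell}-2w-\ell w_{,\ell}-(\Lambda-2)\Phi+2\ell\gamma\\
&=2\Phi_{,u\ell}+(\ell^2z\Phi_{,\ell})_{,\ell}-(\Lambda-6M\ell)\Phi+2\ell\gamma .
\end{aligned}\tag{6.2}
$$

Differentiating the second equation in (6.1) and comparing with the first gives $W_{,\ell}=0$.

Let $p=\Phi_{,\ell}|_\Gamma$, $z_1=1-2M$ and $\Phi_0=\Phi|_{\mathscr I^+}$. On $\Gamma$, (2.7) gives $\delta n=s-\frac12z_1p$, so (6.1) fixes

$$
W=2z_1p+2(\zeta-s). \tag{6.3}
$$

Thus (6.2) is the Regge-Wheeler equation, with a source determined on the worldtube.

Multiply (6.2) by $\Phi_{,\ell}$, which is the $r^2$-weighted multiplier of Dafermos and Rodnianski [18]. With integrals over $0<\ell<1$,

$$
\begin{aligned}
\frac{d}{du}\int\Phi_{,\ell}^2&+\Big[\tfrac12z_1p^2+2z_1p\Phi_0+\tfrac12\Lambda\Phi_0^2\Big]+\int\big[\ell(1-3M\ell)\Phi_{,\ell}^2-3M\Phi^2\big]\\
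&=2(s-\zeta)\Phi_0+2\gamma\int\Phi .
\end{aligned}
$$

Since $\Lambda\ge6$, the first bracket is at least $z_1p^2/10+\Lambda\Phi_0^2/12$. The inequality $\Phi^2\le\log(1/\ell)\int\ell\Phi_{,\ell}^2$ gives $\int\Phi^2\le\int\ell\Phi_{,\ell}^2$. So the last integral on the left is at least $(1-6M)\int\ell\Phi_{,\ell}^2$. Therefore

$$
\int_0^T\Big(p^2+\Lambda\Phi_0^2+\int\ell\Phi_{,\ell}^2\Big)du\le C_M d_j^2, \tag{6.4}
$$

where $C_M$ depends only on $M$ and

$$
d_j^2=\int(\Phi_{,\ell}^2+\Lambda\Phi^2)\Big|_{u=0}+\int_0^T(s^2+\gamma^2+\zeta^2)\,du .
$$

Next multiply (6.2) by $-(1+\ell)\Phi_{,u}$:

$$
\begin{aligned}
\Phi_{0,u}^2+\int\Phi_{,u}^2&+\frac12\frac{d}{du}\int(1+\ell)\big[\ell^2z\Phi_{,\ell}^2+(\Lambda-6M\ell)\Phi^2\big]\\
&=-\int\big[\ell^2z\Phi_{,\ell}+(1+\ell)(W-2\ell\gamma)\big]\Phi_{,u}.
\end{aligned}
$$

By (6.3) and (6.4), this bounds $\Phi_{0,u}$ by $C_Md_j$ in $L^2(0,T)$. The same bound follows for $\delta n|_{\mathscr I^+}=\Phi_{0,u}+\zeta$. Integrating the first equation of (6.1) over $\ell$ then bounds $(\Lambda-2)\int\Phi$. Summing over harmonics, with $\sum d_j^2\le Cd^2$, and using (3.2), we control $\delta n$ and $\nabla^{\le2}\delta h$ in $L^2(\mathscr I^+)$.

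Finally, the linearized news is $N_{AB}=\delta n_{AB}+2\nabla_{\langle A}\nabla_{B\rangle}\delta\omega$, where $(\Delta+2)\delta\omega=\frac12\delta\mathcal R$. The degree one part of $\delta\omega$ does not contribute to $N$, and the rest is controlled in $H^2$ by $\nabla^{\le2}\delta h$. This proves the following.

**Theorem 2.** *For the main equations linearized about Schwarzschild, with worldtube radius $R>6M\ge0$ and in units $R=1$, every admissible solution satisfies*

$$
\|N\|_{L^2([0,T]\times S^2)}\le C_M\,d .
$$

*The constant is independent of $T$ and of the angular frequency. The data need not satisfy the constraints.*

In particular, an error confined to the initial cone produces a finite total amount of spurious radiated energy, at most a constant times $\|\delta c\|^2_{H^1(u=0)}$.

## 7. Conclusion

We have bounded the errors in the extracted strain, news and BMS fluxes by the errors in the data and the residuals of the computation. The bound holds for the nonlinear equations which CCE solves, on the whole region between the worldtube and $\mathscr I^+$. It supplies a proof of continuous dependence for the outputs of [4], and reaches the radiation field which lies beyond the finite-radius estimates of [10–12]. Within the admissible class, weak hyperbolicity does not prevent these quantities from depending Lipschitz continuously on the data.

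Three limitations remain. The bound $K$ can be checked for a computed solution but is an assumption about the exact one. We have not proved that any particular discretization stays admissible. The nonlinear constants are not computed and grow with $T$, and uniformity in time has been shown only for the linearized news. Extending Theorem 2 to small nonlinear perturbations is the natural next step toward quantitative error bars for long binary inspirals.
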